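\documentclass[aps,prl,amsmath,amssymb,twocolumn]{revtex4}
\renewcommand{\section}[1]{\noindent\paragraph{\bf\emph{#1}}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\E}{\mathbb{E}}
\newcommand{\MAPE}{\mathrm{MAPE}}
\newcommand{\head}[1]{\medskip\noindent\textbf{#1}}
\newcommand{\proofstart}{\smallskip\noindent\emph{Proof.} }
\newcommand{\proofend}{\hfill$\square$\medskip}

\begin{document}

\title{Optimal merger mass estimation in the frequency domain\\
with polylogarithmically many templates}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The masses of a compact binary can be measured by comparing its gravitational wave signal with a bank of $M$ templates, where $M$ grows as a power of the inverse low frequency cutoff. Trained neural networks are faster, but they can over-fit, and their distance from the best possible accuracy is not known in advance.

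We construct a sequential frequency domain network (SFN), with no trained parameters, which follows the signal from the merger towards low frequency. We analyze it for post-Newtonian signals in Gaussian noise. Let $\sigma$ be the squared signal-to-noise ratio per $e$-fold of frequency. For non-spinning binaries with $\sigma>16/3$, the SFN returns the posterior distribution to any fixed accuracy using on average a power of $\ln M$ templates, with no initial guess. For $\sigma<16/3$ no estimator of the masses is consistent. For $\sigma>(22+8\sqrt6)/3\simeq13.9$ its mean absolute percentage error is within a factor $1+\varepsilon$ of the minimum over all estimators, again at polylogarithmic cost. We also find the decay exponent of that minimum for every $\sigma$, and give upper and lower bounds on the cost for general noise curves. All the results are analytical.
\end{abstract}

\maketitle

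\section{Introduction}

The gravitational waves (GW) emitted by a compact binary carry the component masses in their phase. Following the inspiral to lower frequency improves the measurement, but it also multiplies the waveforms that have to be told apart. For non-spinning binaries observed between $f_{\rm low}$ and a fixed frequency $f_0$, a bank that stays in phase over the whole band contains of order $M=(f_0/f_{\rm low})^{8/3}$ templates \cite{Owen}.

Convolutional networks were proposed as a way to avoid the bank \cite{George}. Marulanda, Santa and Romano \cite{Source} showed that a network acting on spectrograms (FCNN), with about $5\times10^4$ parameters, predicts the masses slightly better than a time domain network (TCNN) eleven times larger, and over-fits less. Later networks return the whole posterior \cite{Dingo}. They handle long signals by heterodyning with a reference waveform, which is found by scanning the chirp mass \cite{DingoBNS} or by an optimization started from a supplied guess \cite{Labrador}. Their accuracy is established by simulation or checked afterwards by importance sampling.

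Methods with a guarantee remain tied to the bank. Matched filtering can be written as a network with one unit per template \cite{MNet}. Template optimization provably reaches the optimal precision up to a constant, but it needs starting points that cover the signal manifold \cite{TpopT}. In searches, hierarchical schemes \cite{Mohanty} and, most recently, template factorization with screening \cite{Kacanja} save factors of up to about $2000$, with a cost still dominated by a stage applied template by template.

In this paper we construct a sequential frequency domain network (SFN) and prove that it is nearly optimal while evaluating only $(\ln M)^{O(1)}$ templates. The condition is that the squared signal-to-noise ratio (SNR) gained per $e$-fold of frequency exceed an explicit constant. For the posterior, this constant is exactly the one below which the masses cannot be measured consistently by any method.

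The idea of extending and pruning a tree of hypotheses is sequential decoding \cite{Fano,Jacobs}. The closest algorithm we know in astronomy is the pruning search for binary pulsars of Kumar and Zackay \cite{Kumar}, which advances in time. Thresholds that compare a channel capacity with a sum of expansion rates are known in control theory and for chaotic signals \cite{Sahai,Hen}. The error exponent we find has the form of the reliability function of the wideband Gaussian channel \cite{Gallager,Merhav}. The competition between SNR and number of templates as $f_{\rm low}$ is lowered was studied in \cite{Keppel}. Our contribution is to prove that inspiral waveforms, read in $\ln f$, behave as a tree code that achieves capacity, and to derive from this the guarantees on the posterior, the mass error and the cost. We know of no earlier guarantee of this kind.

\section{Data model}

The whitened frequency domain data are
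\begin{equation}
x=s(\vartheta)+n\in\mathbb C^{D}.
\end{equation}
We use the real inner product $\ip{v}{w}={\rm Re}\sum v\bar w$, for which the noise $n$ is a standard normal vector and $\|s\|$ is the SNR. The data are divided into $J=\ln(f_0/f_{\rm low})$ bands. Band $i$ is $f_0e^{-i}<f\le f_0e^{-i+1}$, so the bands are numbered from the merger downwards. A subscript $i$, or $I$, restricts a vector to one band, or to an interval of $|I|$ bands.

With $u=f_0/f$, the signal is $s=a\,A(f;\theta)e^{{\rm i}\Psi}$, where
\begin{equation}\label{phase}
\Psi=\varphi+\frac tu+\sum_{r=1}^d\theta_ru^{\alpha_r}+\psi(u;\theta)
\end{equation}
and $\alpha_1>\dots>\alpha_d>0$. The parameters $\vartheta=(\theta,a,\varphi,t)$ are all unknown and have a prior $\pi$. The intrinsic parameters $\theta$ lie in a compact set $\Theta\subset\mathbb R^d$. The amplitude $a\in[a_-,a_+]$, the phase $\varphi$ and the rescaled arrival time $t$ lie in bounded intervals. We set
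\begin{equation}
H=\sum_r\alpha_r,\qquad M=e^{HJ}.
\end{equation}

We assume that there are constants $B$ and $0\le\beta<\alpha_d$ with the following properties.

(A1) For $k=0,1,2$ and $u\ge1$,
\[
|\partial_u^k[\psi(u;\theta)-\psi(u;\theta')]|\le B|\theta-\theta'|u^{\beta-k}.
\]

(A2) Band $i$ contains $D_i\ge e^{\alpha_1i}/B$ equally spaced frequencies. Between neighboring ones, the phase difference of any two signals changes by at most half a cycle.

(A3) On band $i$, the maximum of $A\ge0$, its total variation in $f$, and its Lipschitz constant in $\theta$ are at most $B/\sqrt{D_i}$.

Assumption (A2) excludes aliasing, and allows multi-band grids \cite{Vinciguerra} with $D$ of order $e^{\alpha_1J}$. The noise curve enters only through $A$. In a fixed number of top bands, which contain the merger and ringdown, $Ae^{{\rm i}\psi}$ may be replaced by any Lipschitz function of $\theta$, because Lemma 2 below is trivial there.

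The non-spinning post-Newtonian (PN) phase \cite{Buonanno}, truncated at any order, has the form (\ref{phase}) with $d=2$, $(\alpha_1,\alpha_2)=(5/3,1)$, $\beta=2/3$ and $H=8/3$. In terms of the chirp mass $\mathcal M$ and the symmetric mass ratio $\eta$,
\begin{equation}\label{theta}
\theta_1\propto\mathcal M^{-5/3},\quad
\theta_2\propto\frac{1}{\mathcal M\eta^{2/5}}\Big(\frac{3715}{756}+\frac{55}{9}\eta\Big).
\end{equation}
Since $\partial_\eta\theta_2<0$ for $\eta\le1/4$, this map is bi-Lipschitz on any compact range of positive masses. Adding one aligned spin parameter gives $\alpha_3=2/3$ and $H=10/3$.

For asymptotic statements we fix an infinite sequence of bands and let $J$ grow. We call the model \emph{scale free} if $\|s_i(\vartheta)\|^2\to a^2$ as $i\to\infty$, uniformly in $\vartheta$. This corresponds to a noise spectrum falling as $f^{-4/3}$ at low frequency. In that case
\begin{equation}
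\sigma=a_-^2
\end{equation}
is the squared SNR per $e$-fold of the weakest signal considered. Below, $C$ and $c$ denote positive constants that may change from line to line. They depend on the model and on fixed auxiliary exponents, but not on $J$, on the accuracy settings or on the true parameters.

\section{Network architecture}

The SFN works with nested cells in parameter space. The cells of level $j=0,\dots,J$ are cut out by a dyadic grid. Their side in $\theta_r$ is the largest power of two not exceeding $he^{-\alpha_rj}$, and their side in $a,\varphi,t$ is the largest not exceeding $h$. Cells of zero prior mass are dropped. In each remaining cell $q$ we fix a point, whose signal is the template $s^q$.

For two parameter points define
\begin{equation}
\lambda_i=\max_r|\theta_r-\theta'_r|e^{\alpha_ri}.
\end{equation}
Assumptions (A1) and (A3) give
\begin{equation}\label{lip}
\|s_i(\vartheta)-s_i(\vartheta')\|\le C(\lambda_i+|\Delta a|+|\Delta\varphi|+|\Delta t|).
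\end{equation}
We can therefore choose $h=c/\sqrt J$ so that
\begin{equation}\label{radius}
\|s_{[1,j]}(\vartheta)-s^q_{[1,j]}\|\le1
\end{equation}
whenever $\vartheta$ is in the level $j$ cell $q$. Each cell has at most $C$ children. Level $j$ has at most $CKe^{Hj}$ cells, where $K=J^{(d+3)/2}$.

Layer $j$ receives the cells that survived layer $j-1$, or all level $0$ cells if $j=1$. For each of their children $q$, and each interval $I=[k,j]$ with $1\le k\le j$, it computes the expected and the measured SNR,
\begin{equation}
\rho^q_I=\|s^q_I\|,\qquad y^q_I=\ip{x_I}{s^q_I}/\rho^q_I,
\end{equation}
with $y^q_I=0$ if $\rho^q_I=0$. For a tolerance $z\ge1$, the child survives if
\begin{equation}\label{gate}
\max_{I=[k,j]}\big[\rho^q_I-{\rm ReLU}(y^q_I)\big]\le z .
\end{equation}

Let $S$ be the union of the survivors of layer $J$. The read-out divides each of them into at most $C\mu^{-(d+3)}$ subcells, on which the signal is within $\mu\le1$ of a template. Each subcell $q$ receives the weight
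\begin{equation}
\pi(q)\exp\big(\ip{x}{s^q}-\|s^q\|^2/2\big),
\end{equation}
which is spread over it according to the prior. Normalizing gives the output distribution $\hat\pi$. If $S$ is empty we put $\hat\pi=\pi$. The predicted mass $\hat m_b$, $b=1,2$, is the median of $m_b$ under $\hat\pi$ reweighted by $1/m_b$. The architecture is summarized in Table \ref{tab}.

\begin{table}[h]
\centering
\begin{tabular}{c|c|c}
Layer & Operation & Data used\\
\hline
$0$ & Coarse grid of cells & none\\
$j=1,\dots,J$ & Split, correlate, gate (\ref{gate}) & bands $1$ to $j$\\
$J+1$ & Refine, softmax & all bands\\
Output & $\hat\pi$ and $(\hat m_1,\hat m_2)$ &
\end{tabular}
\caption{Architecture of the SFN. Only the children of surviving cells are evaluated.}
\label{tab}
\end{table}

We consider two modes. The \emph{single pass} SFN uses one value of $z$. The \emph{adaptive} SFN uses $z=z_0,z_0+1,\dots$ until $S$ is not empty. It needs at most $C\sqrt J$ passes, since every cell survives once $z\ge\max\|s\|$.

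We measure the cost by the total number $N$ of templates evaluated. Each takes $O(D)$ operations, counting a waveform sample as one operation. Beyond this, the read-out needs only integrals of the prior over the retained subcells.

\section{Over-fit}

Ref.~\cite{Source} measures over-fit by the relative difference between the training and test errors. As in \cite{MNet}, our weights are templates supplied by the waveform model, and nothing is fitted. On two samples from the same distribution the two errors have the same mean, and the over-fit estimator tends to zero as the samples grow.

What has to be proved is that pruning costs no accuracy. We will use the following standard comparison of Gaussian laws. We write TV for total variation distance.

\head{Lemma 1.} \emph{Let $P$ and $P'$ be joint laws of $(\vartheta,x)$ with the same prior, in which the means of $x$ differ by at most $\Delta$ for every $\vartheta$. Then ${\rm TV}(P,P')\le\Delta/2$. Moreover, for any $\tau\ge0$ and any function $0\le G\le1$,}
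\begin{equation}\label{shift}
\E\,G\le e^{\Delta^2/2+\Delta\tau}\,\E'G+e^{-\tau^2/2}.
\end{equation}

\proofstart Fix $\vartheta$ and let $\Delta'\le\Delta$ be the distance between the means. The TV distance is that between two unit normals a distance $\Delta'$ apart, which is at most $\Delta'/\sqrt{2\pi}$. Under $P$, the log-likelihood ratio is normal with mean $\Delta'^2/2$ and variance $\Delta'^2$. It exceeds $\Delta^2/2+\Delta\tau$ with probability at most $e^{-\tau^2/2}$. Splitting on this event and averaging over $\vartheta$ gives (\ref{shift}).\proofend

The next result uses only the radii of the cells and subcells. It therefore holds for any waveform family, prior and SNR, provided the cells are chosen to satisfy (\ref{radius}).

\head{Theorem 1.} \emph{Let $0<\delta<1$ and take}
\begin{equation}\label{settings}
z=1+\sqrt{2\ln(2J^2/\delta)},\qquad\mu=\delta/4 .
\end{equation}
\emph{Then the single pass SFN satisfies}
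\[
\E\,{\rm TV}\big(\hat\pi,P(\cdot\,|x)\big)\le\delta,
\]
\emph{where $P(\cdot\,|x)$ is the exact posterior.}

\proofstart Let $F_z$ be the event that some cell containing the true $\vartheta$ fails (\ref{gate}). For such a cell $q$ put $e^q_I=s^q_I/\rho^q_I$. By (\ref{radius}), $y^q_I\ge\rho^q_I-1+\ip{n}{e^q_I}$. A failure on $I$ therefore requires
\begin{equation}\label{fail}
\rho^q_I>z\quad\hbox{and}\quad-\ip{n}{e^q_I}>z-1 .
\end{equation}
There are at most $J^2$ pairs $(q,I)$, so
\begin{equation}\label{miss}
P(\vartheta\notin S)\le P(F_z)\le J^2e^{-(z-1)^2/2}=\delta/2 .
\end{equation}

Let $P'$ be the law in which the signal is replaced by the template of its subcell. Lemma 1 gives ${\rm TV}(P,P')\le\mu/2$. By the triangle inequality, the two posteriors then differ on average by at most $\mu$ in TV. The output $\hat\pi$ is $P'(\cdot\,|x)$ conditioned on $S$, so it is within $P'(\vartheta\notin S|x)$ of $P'(\cdot\,|x)$. The mean of this quantity under $P$ is at most $\delta/2+\mu$. The total is at most $\delta/2+2\mu=\delta$.\proofend

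\section{Error metric}

As in \cite{Source}, we score the masses by the mean absolute percentage error,
\begin{equation}
\MAPE=\E\,\ell,\qquad\ell=\sum_{b=1}^2\frac{|\hat m_b-m_b|}{m_b}.
\end{equation}
The weighted medians of the read-out minimize the mean of $\ell$ under $\hat\pi$. We denote by $\MAPE_*$ the minimum of the MAPE over all functions of $x$. It is a lower bound for every network, whatever its size and training, and whether it acts on $x$, on the corresponding time series or on a spectrogram.

Whenever the MAPE is discussed, the binaries are non-spinning and the prior is uniform on $10M_\odot\le m_2\le m_1\le75M_\odot$, the range used in \cite{Source}. The masses are independent of $(a,\varphi,t)$, and $a_-$ is in the support of the prior. Any other compact range would do.

\section{Comparing SFN to template bank cost}

We first show that two inspirals decorrelate once they dephase, and remain so in all lower bands.

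\head{Lemma 2.} \emph{For all parameter points with amplitudes at most $a_+$,}
\[
|\ip{s_i(\vartheta)}{s_i(\vartheta')}|\le C\lambda_i^{-c}.
\]

\proofstart Write $\lambda=\lambda_i$. The norms $\|s_i\|$ are bounded, so we may assume that $\lambda$ is large. Put $f=f_0e^{-i}y$ with $1<y\le e$, and let $\phi(y)$ be the phase difference of the two signals. Then $\phi'=p+g$, where $g$ comes from $\psi$ and
\[
p(y)=b_0-\sum_{r=1}^d\alpha_rb_ry^{-\alpha_r-1},\qquad\max_{r\ge1}|b_r|=\lambda .
\]
By (A1), $|\phi''|\le C\lambda$ and $|g|\le C\lambda e^{-(\alpha_d-\beta)i}$. Since $\Theta$ is bounded, $\lambda\le Ce^{\alpha_1i}\le CD_i$. Set
\[
\chi=\lambda^{-\nu},\qquad\nu=\min\Big\{\frac13,\frac{\alpha_d-\beta}{2\alpha_1}\Big\}.
\]
Then $|g|\le C\chi^2\lambda\le\chi\lambda/2$.

The $d+1$ powers in $p$ are linearly independent, so $\max|p|\ge c\lambda$ on $[1,e]$. We use the Tur\'an--Nazarov inequality \cite{Nazarov}: a sum $p$ of $d+1$ exponentials with fixed exponents obeys $\max|p|\le C|Y|^{-d}\sup_Y|p|$ for every subset $Y$ of positive measure of a fixed interval. Applied in the variable $\ln y$, it shows that $Y=\{|p|\le\chi\lambda\}$ has measure at most $C\chi^{1/d}$. By Descartes' rule for real powers, $p\pm\chi\lambda$ has at most $d$ positive zeros. Hence $Y$ and its complement consist of at most $C$ intervals.

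The inner product is the real part of $\sum_kw_ke^{{\rm i}\phi_k}$, summed over the samples of the band. By (A3), the weights $w_k$ have maximum and total variation at most $C/D_i$. The samples in $Y$ thus contribute at most $C(\chi^{1/d}+1/D_i)$.

On an interval of the complement, $|\phi'|\ge\chi\lambda/2$. The increments $\kappa_k=\phi_{k+1}-\phi_k$ are then at least $c\chi\lambda/D_i$ in modulus, and at most half a cycle by (A2). They also satisfy $|\kappa_{k+1}-\kappa_k|\le C\lambda/D_i^2$. For $v_k=(e^{{\rm i}\kappa_k}-1)^{-1}$ it follows that
\[
|v_k|\le\frac{CD_i}{\chi\lambda},\qquad|v_{k+1}-v_k|\le\frac{C}{\chi^2\lambda}.
\]
We write $e^{{\rm i}\phi_k}=v_k(e^{{\rm i}\phi_{k+1}}-e^{{\rm i}\phi_k})$ and sum by parts. The interval contributes at most $C[1/(\chi^2\lambda)+1/D_i]$. Since $\chi^2\lambda\ge\lambda^{1/3}$ and $D_i\ge c\lambda$, every term is bounded by a negative power of $\lambda$.\proofend

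We have $\lambda_{i+1}\ge e^{\alpha_d}\lambda_i$, so the bounds of Lemma 2 decrease geometrically with $i$. There is therefore a constant $\Lambda$ such that
\begin{equation}\label{orth}
\lambda_k\ge\Lambda\ \Longrightarrow\ \sum_{i\ge k}|\ip{s_i(\vartheta)}{s_i(\vartheta')}|\le1 .
\end{equation}

Fix the true $\vartheta$. The \emph{depth} $l$ of a level $j$ cell is the number of bands $i\le j$ in which its template has $\lambda_i\ge\Lambda$ with respect to $\vartheta$. These are the last $l$ bands. Every point $\theta'$ of such a cell satisfies
\begin{equation}\label{near}
|\theta'_r-\theta_r|\le Ce^{-\alpha_r(j-l)} .
\end{equation}
This follows from $\lambda_{j-l}<\Lambda$ if $l<j$, and from the boundedness of $\Theta$ if $l=j$. Consequently, at most $CKe^{Hl}$ cells of level $j$ have depth $l$.

Let $\rho_I$ and $\bar\rho_I$ be the infimum and supremum of $\|s_I(\vartheta)\|$ over the parameters. The cost is governed by
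\begin{equation}
W(w)=\max_I\exp\Big[H|I|-\frac12(\rho_I-w)_+^2\Big],
\end{equation}
where $I$ runs over all intervals of bands, including the empty one.

\head{Theorem 2.} \emph{(a) For every true $\vartheta$, the single pass SFN has}
\[
\E N\le CJ^{(d+7)/2}\mu^{-(d+3)}\,W(z+1).
\]
\emph{(b) Suppose that $\theta$ has a bounded prior density. Consider any rule that uses bands $1$ to $j$ to select at most $L$ cells of level $j$, and includes the true one with probability at least $1/2$. Then, for every $I=[k,j]$,}
\[
L\ge cJ^{-3/2}\exp\Big[H|I|-\frac12(\bar\rho_I+3)^2\Big].
\]
\emph{(c) Suppose that the model is scale free with $\sigma>2H$, and let $\gamma>2H/(\sigma-2H)$. With the settings (\ref{settings}),}
\begin{equation}\label{polylog}
\E N\le C\,(\ln M)^{(d+7)/2+2\gamma}\,\delta^{-(d+3+\gamma)} .
\end{equation}
\emph{If instead $a_+^2<2H$, any rule as in (b) with $j=J$ needs $L\ge M^c$ for large $J$.}

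\proofstart (a) Let $q$ be a level $j$ cell of depth $l$, and let $I$ consist of its last $l$ bands. Suppose $\rho^q_I>z$. By (\ref{orth}), the true signal contributes at most $1/\rho^q_I\le1$ to $y^q_I$. Survival then requires
\begin{equation}\label{pass}
\ip{n}{e^q_I}\ge\rho_I-z-1 .
\end{equation}
In all cases, $q$ survives with probability at most $\exp[-(\rho_I-z-1)_+^2/2]$. Summing over the depths, a layer has at most $CKJ\,W(z+1)$ survivors on average. There are $J$ layers. Each survivor has at most $C$ children, or $C\mu^{-(d+3)}$ subcells in the read-out. This proves (a).

(b) Define $P'$ as follows. On the bands before $k$, the mean of $x$ is the template of the level $k-1$ cell containing $\vartheta$. On $I$ the mean is zero. By (\ref{radius}), Lemma 1 applies to bands $1$ to $j$ with $\Delta=\bar\rho_I+1$.

Under $P'$, the data depend on $\vartheta$ only through its level $k-1$ cell. There are at most $CKe^{H(k-1)}$ such cells. Each of them contributes to the success probability at most $L$ times the largest prior mass of a level $j$ cell, and that mass is at most $CJ^{-d/2}e^{-Hj}$. The rule thus succeeds under $P'$ with probability at most $CJ^{3/2}Le^{-H|I|}$. Inequality (\ref{shift}) with $\tau=2$ gives (b).

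(c) For any $\sigma'<\sigma$, scale freedom gives
\begin{equation}\label{flat}
\rho_I\ge\sqrt{\sigma'|I|}-C .
\end{equation}
Put $\kappa=\sigma'/2H$, with $\sigma'$ so close to $\sigma$ that $0<1/(\kappa-1)<\gamma$. For $X,w\ge0$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{cs}
(X-w)_+^2\ge\frac{X^2}{\kappa}-\frac{w^2}{\kappa-1}.
\end{equation}
It follows that
\[
W(z+1)\le\exp\frac{(z+C)^2}{2(\kappa-1)}\le C(J^2/\delta)^\gamma .
\]
Together with (a) and $\ln M=HJ$, this gives (\ref{polylog}). The last claim is (b) with $I=[1,J]$.\proofend

Parts (a) and (b) do not assume scale freedom. For a source of given loudness, the two bounds differ only by polynomial factors in $J$ and $1/\delta$ and by a shift of $z+4$ in the SNR. In both, each $e$-fold adds $H$ to the logarithm of the number of hypotheses, and half the squared SNR is subtracted. The cost is set by the stretch of frequencies with the worst balance.

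Under the conditions of (\ref{polylog}), the SFN takes $D(\ln M)^{O(1)}$ operations on average, which is nearly linear in the size of the input. No fixed bank can do this. By (\ref{orth}), a normalized match of at least $\varrho$ requires $\lambda_i<\Lambda$ in $(\varrho-o(1))J$ bands. A bank with minimal match $\varrho$ therefore has at least $M^{\varrho-o(1)}$ templates, whenever $\Theta$ has an interior.

The same argument applies to the guarantee of \cite{TpopT}. It requires a starting point within the radius of curvature of the normalized signal manifold. That radius is at most one, so the match must be at least $1/2$, and $M^{1/2-o(1)}$ starting points are needed.

\section{Comparing SFN to optimal performance}

Theorem 1 does not settle the MAPE. The optimal error can be as small as a negative power of $M$, so rare failures can dominate the mean. The adaptive SFN deals with them by spending more work only when a pass has failed.

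\head{Theorem 3.} \emph{Consider scale free non-spinning signals, so that $H=8/3$.}

\emph{(a) As $J\to\infty$,}
\[
\MAPE_*=(f_{\rm low}/f_0)^{\mathcal E(\sigma)+o(1)},
\]
\emph{where}
\begin{equation}
\mathcal E(\sigma)=\min\Big\{1,\big(\sqrt{\sigma/2}-\sqrt H\big)_+^2\Big\}.
\end{equation}
\emph{If $\sigma<16/3$, then $\MAPE_*$ is bounded away from zero.}

\emph{(b) Let $\sigma>2(1+\sqrt H)^2=(22+8\sqrt6)/3$ and $0<\varepsilon<1$. The adaptive SFN with $z_0^2=C\ln(2J/\varepsilon)$ and $\mu=c\varepsilon/\sqrt{J+\ln(1/\varepsilon)}$ satisfies}
\begin{equation}
\MAPE\le(1+\varepsilon)\,\MAPE_*,\quad\E N\le C\Big(\frac{\ln M}{\varepsilon}\Big)^{C}.
\end{equation}

The exponent $\mathcal E=1$ is the Cram\'er--Rao scaling of the 1PN coefficient $\theta_2$. By (a), no estimator reaches this scaling when $\sigma$ is below the constant in (b).

\proofstart Steps 1 to 3 bound the error of the SFN. Steps 4 and 5 give the lower bounds, and Step 6 completes (b).

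\emph{Step 1: losing the signal while keeping a wrong cell.} Fix $\vartheta$, a tolerance $z\ge z_0\ge3$, and put $v=z-2$. Let $q$ be a cell of depth $l$, with last $l$ bands $I$. By (\ref{fail}), $F_{z-1}$ is contained in the union of at most $J^2$ events $-\ip{n}{e^{q'}_{I'}}>v$. Here $q'$ contains $\vartheta$ and $\rho^{q'}_{I'}>z-1$. If $\rho^q_I\ge1$, then (\ref{radius}) and (\ref{orth}) give
\[
|\ip{e^{q'}_{I'}}{e^q_I}|\le\frac{1+\rho^q_I}{\rho^{q'}_{I'}\rho^q_I}\le\omega,\qquad\omega=\frac2{z_0-1}.
\]

Let $g_1,g_2$ be jointly normal, each standard, with correlation at most $\omega$. For $v,w\ge0$, the tail bound for $vg_1+wg_2$ gives
\[
P(g_1\ge v,\ g_2\ge w)\le\exp\Big[-\frac{v^2+w^2}{2(1+\omega)}\Big].
\]
We combine this with (\ref{pass}) and (\ref{flat}). The additive constants in the threshold can be absorbed by lowering $\sigma'$ slightly, and by enlarging the prefactor for the finitely many small $l$. For every $\sigma'<\sigma$ we obtain
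\begin{multline}\label{joint}
P(F_{z-1},\ q\hbox{ survives at tolerance }z)\\
\le CJ^2\exp\Big[-\frac{v^2+(\sqrt{\sigma'l}-v)_+^2}{2(1+\omega)}\Big].
\end{multline}

\emph{Step 2: summing over the wrong cells.} Fix $0<\alpha\le1$ with $\sqrt\alpha+\sqrt H<\sqrt{\sigma/2}$. Choose $\zeta>0$ and $\sigma'<\sigma$ with
\[
\sqrt{\sigma'}=(1+\zeta)(\sqrt{2\alpha}+\sqrt{2H}),
\]
and take $z_0$ so large that $\omega\le\zeta$. Let $p(z,l)$ be the probability that $F_{z-1}$ occurs and that some level $J$ cell of depth $l$ survives at tolerance $z$. We claim that
\begin{equation}\label{pzl}
p(z,l)\le CKJ^2e^{-\alpha l-cv^2}.
\end{equation}

Put $v_l=(1+\zeta)\sqrt{2\alpha l}$. If $v\ge v_l$, the claim follows from $P(F_{z-1})\le J^2e^{-v^2/2}$. Suppose $v<v_l$. Since $\alpha\le H$, we have $v_l\le\sqrt{\sigma'l}/2$. The numerator in (\ref{joint}) is therefore decreasing on $[0,v_l]$, and is at least its value $2(1+\zeta)^2(\alpha+H)l$ at $v_l$. Summing over $CKe^{Hl}$ cells gives $p(z,l)\le CKJ^2e^{-\alpha l-\zeta Hl}$. As $l\ge cv^2$ in this case, (\ref{pzl}) follows.

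\emph{Step 3: the error in the masses.} The total mass and $\eta$ are Lipschitz functions of $\theta$. The component masses also involve $\xi=\sqrt{1-4\eta}$, which obeys $|\xi-\xi'|\le4|\eta-\eta'|/\xi$. By (\ref{near}), the masses in a level $J$ cell of depth $l$ differ from the true ones by at most
\[
C\min\{1,e^{-(J-l)}/\xi\}.
\]
Since $\xi$ has a bounded prior density, the prior mean of this bound is at most $CJe^{-(J-l)}$.

Each $\hat m_b$ lies between the extreme values of $m_b$ on $S$. Hence $\ell$ is at most a constant times the sum of these bounds over the depths present in $S$. Let $z$ be the last tolerance used, and let $\mathcal F$ be the event that $F_{z-1}$ occurs. Summing (\ref{pzl}) over $z$ and $l$, and using $\alpha\le1$, gives
\begin{equation}\label{tail}
\E[\ell\,1_{\mathcal F}]\le CKJ^4e^{-\alpha J-cz_0^2}.
\end{equation}

Outside $\mathcal F$, the first pass is the last one. In that pass, a cell of depth $l$ survives with probability at most $Ce^{Cz_0^2}e^{-(H+\alpha)l}$. This follows from (\ref{pass}), (\ref{flat}) and (\ref{cs}) with $\kappa=\sigma'/[2(H+\alpha)]>1$. Taking $z_0$ constant, we conclude that $\MAPE\le CJ^Ce^{-\alpha J}$. Letting $\alpha$ increase to $\mathcal E(\sigma)$ proves the upper bound in (a), which is trivial when $\mathcal E(\sigma)=0$.

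\emph{Step 4: no consistent estimator for $\sigma<2H$.} By (\ref{theta}), an estimate of the masses, which we may take within their range, yields an estimate of $\theta$ with error at most $C\ell$. It suffices to bound the latter error from below. We use the fractional moment method for multiplicative cascades \cite{Kahane}.

Let $\theta$ be uniform on a box $U$ in the interior of $\Theta$. Let $(a,\varphi,t)$ be independent of $\theta$, with $a^2$ bounded by a constant smaller than $2H$. The likelihood ratio against pure noise is
\[
X_J=\int e^{\ip{x}{s(\vartheta')}-\|s(\vartheta')\|^2/2}\,d\pi_U(\vartheta').
\]
Under pure noise it is a martingale in $J$ with mean one. For $0<\gamma<1$,
\[
\E_0X_J^{1+\gamma}=\int\E_\vartheta X_J^\gamma\,d\pi_U(\vartheta).
\]

Fix $\vartheta$. Split the integral defining $X_J$ according to the first band $k$ with $\lambda_k\ge\Lambda$, putting $k=J+1$ if there is none. Part $k$ has prior mass at most $Ce^{-Hk}$. Let $Z_k$ be the component of $x$ along $s_{[1,k-1]}(\vartheta)$, or zero if that vector vanishes. Its mean is $r_k=\|s_{[1,k-1]}(\vartheta)\|$.

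Given $Z_k$, the rest of the data in the bands before $k$ is pure noise. The likelihood factor of these bands therefore has conditional mean $e^{bZ_k-b^2/2}\le e^{Z_k^2/2}$, where $b$ is the corresponding component of $s(\vartheta')$. The factor of the later bands is independent of them, and has mean at most $e$ by (\ref{orth}). Subadditivity of the power $\gamma$ and Jensen's inequality give
\begin{align*}
\E_\vartheta X_J^\gamma&\le C\sum_ke^{-\gamma Hk}\,\E\,e^{\gamma Z_k^2/2}\\
&\le C\sum_k\exp\Big[-\gamma Hk+\frac{\gamma r_k^2}{2(1-\gamma)}\Big].
\end{align*}
Now $r_k^2\le\sigma_1k+C$ for some $\sigma_1<2H$. For small $\gamma$ the sum is thus bounded uniformly in $J$, and $X_J$ converges in $L^1$ to a limit $X_\infty$ of mean one.

For fixed data, the likelihood factor of finitely many bands lies between two positive constants as $\vartheta'$ varies. Hence $\{X_\infty>0\}$ is a tail event, and it has probability one by Kolmogorov's zero--one law. The law of the infinite data sequence is therefore equivalent to that of pure noise.

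Two boxes at positive distance from each other then give equivalent laws, whose TV distance is less than one. It follows that, with $\theta$ drawn from the equal mixture of the two boxes,
\begin{equation}\label{lost}
P(|\hat\theta-\theta|\ge c)\ge c
\end{equation}
for every estimator and every $J$. If $\sigma<2H$, the actual prior dominates a positive multiple of such a mixture, with amplitudes near $a_-$. So $\MAPE_*\ge c$.

\emph{Step 5: the remaining lower bounds.} Let $\sigma\ge2H$. Restrict the prior to the same two boxes and to $a\le a_-+\zeta$, for a small $\zeta>0$. Compare it with the law in which the amplitude is replaced by $\sqrt{2H}-\zeta$. The latter law satisfies (\ref{lost}). The means differ by at most
\[
\Delta=\big(\sqrt\sigma-\sqrt{2H}+2\zeta+o(1)\big)\sqrt J .
\]
Apply (\ref{shift}) to the event in (\ref{lost}), with the weaker signal on the left and a large constant $\tau$. This gives $\MAPE_*\ge ce^{-\Delta^2/2-C\Delta}$. Letting $\zeta\to0$ yields the exponent $(\sqrt{\sigma/2}-\sqrt H)^2$.

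Next, shift $\theta_2$ by $cJ^{-1/2}e^{-J}$. By (\ref{lip}) the signal moves by at most one, so the two laws of the data have TV distance at most $1/2$. For any estimator, the two mean errors in $\theta_2$ then add up to at least half the shift. Averaging over a box on which the prior density is bounded below gives
\begin{equation}\label{floor}
\MAPE_*\ge cJ^{-1/2}e^{-J}.
\end{equation}
This completes (a).

\emph{Step 6: proof of (b).} We can now take $\alpha=1$. If $\vartheta\notin S$, then $F_z$ holds for the last tolerance $z$, and so does $F_{z-1}$. By (\ref{tail}) and (\ref{floor}), the stated choice of $z_0$ gives
\[
\E[\ell\,1_{\vartheta\notin S}]\le\frac\varepsilon8\MAPE_* .
\]

Let $P'$ be the subcell law from Theorem 1, and let $\ell_*$ be the loss of the estimator that is optimal under $P$. Both $\ell$ and $\ell_*$ are bounded by a constant $\ell_{\max}$. By (\ref{floor}), we can choose $\tau^2=C[J+\ln(1/\varepsilon)]$ so that $\ell_{\max}e^{-\tau^2/2}\le\varepsilon\MAPE_*/12$. The stated $\mu$ then gives $e^{\mu^2/2+\mu\tau}\le1+\varepsilon/4$.

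For every $x$, the read-out minimizes the loss integrated over $S$ under $P'$. Therefore $\E'[\ell\,1_{\vartheta\in S}]\le\E'\ell_*$. Applying (\ref{shift}) once in each direction,
\[
\E[\ell\,1_{\vartheta\in S}]\le\Big[\Big(1+\frac\varepsilon4\Big)^2+\frac\varepsilon4\Big]\MAPE_* .
\]
The two contributions add up to at most $(1+\varepsilon)\MAPE_*$.

It remains to bound the cost. By Theorem 2(a) and (\ref{cs}), the first pass costs at most $CJ^C\mu^{-5}e^{Cz_0^2}$ on average. A later pass, with tolerance $z$, is run only if $F_{z-1}$ occurs. The numerator in (\ref{joint}) is at least $\sigma'l/2$. Each layer of that pass therefore contributes on average at most
\[
CKJ^2\sum_l\exp\Big[Hl-\frac{\sigma'l}{4(1+\omega)}\Big]
\]
survivors. Since $\sigma>2(1+\sqrt H)^2>4H$, the sum is bounded when $\sigma'$ is close to $\sigma$ and $z_0$ is large. There are at most $C\sqrt J$ passes of $J$ layers, and the read-out multiplies the count by at most $C\mu^{-5}$. The total is at most $C(J/\varepsilon)^C$.\proofend

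\section{Conclusions}

We have constructed a frequency domain network, the SFN, that has no trained parameters and needs no initial guess. For non-spinning, scale free signals it recovers the posterior with $(\ln M)^{O(1)}$ templates when $\sigma>16/3$, whereas a fixed bank needs a power of $M$. Below this value no method measures the masses consistently. For $\sigma>(22+8\sqrt6)/3$, and within the model studied here, no estimator can lower its MAPE by more than a factor $1+\varepsilon$. This includes the FCNN, the TCNN and their successors. To give a sense of scale, an SNR of $10$ spread evenly from $20$ to $400$ Hz corresponds to $\sigma\simeq33$.

These results are theorems about a model, and we have not implemented the network. They assume one detector, one harmonic and Gaussian noise of known spectrum. We have not checked (A1)--(A3) for the SEOBNR waveforms used in \cite{Source}, although Theorem 1 does not need them. The constants are not optimized, and we claim no speed-up for the one second signals of that work. The gain is in the scaling for long inspirals. Real detectors are approximately scale free only over a few $e$-folds, and for them the relevant statements are Theorem 1 and parts (a) and (b) of Theorem 2.

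It remains open whether consistent estimation is possible at $\sigma=16/3$, and whether the factor $1+\varepsilon$ can be reached at polylogarithmic cost between the two thresholds. It would also be useful to extend Lemma 2 to precessing and eccentric binaries, and to test the SFN as a way of supplying the reference waveform that heterodyned networks require.

\end{document}
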